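\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\F}{\mathcal F}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Chapoton's observation and the zeros of Carlitz's $q$-Bernoulli numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Carlitz's $q$-Bernoulli number $\beta_n(q)$ is a rational function with its poles at roots of unity. Chapoton observed numerically that it has a few positive real zeros, many zeros on the unit circle and a few other complex zeros. We prove this in quantitative form. There are exactly $n-2$ positive zeros, asymptotically $3n^2/\pi^2$ zeros on the circle, and $n^{3/2+o(1)}$ non-real zeros off it. The limiting distribution inside the disk is also found. Chapoton expected the same pattern after twisting by a Dirichlet character. For primitive characters we show that it holds if and only if the character is real.
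\end{abstract}

\section{Introduction}
\subsection{The $q$-Bernoulli numbers}
Set $\beta_0:=1$ and define $\beta_n=\beta_n(q)$ for $n\geqslant 1$ by
\[
q(q\beta+1)^n-\beta_n=\begin{cases}1&\text{if } n=1,\\ 0&\text{if } n>1,\end{cases}
\]
where $\beta^j$ is replaced by $\beta_j$ after expanding. These rational functions were introduced by Carlitz \cite{Ca}, and $\beta_n(1)$ is the Bernoulli number $B_n$. In terms of the cyclotomic polynomials $\Phi_d$ we have, for example,
\[
\beta_2=\frac{q}{\Phi_2\Phi_3},\qquad
\beta_3=\frac{q(1-q)}{\Phi_2\Phi_3\Phi_4},\qquad
\beta_4=\frac{q(q^4-q^3-2q^2-q+1)}{\Phi_2\Phi_3\Phi_4\Phi_5}.
\]
They appear in $p$-adic interpolation \cite{Ko}, in a series indexed by rooted trees \cite{Ch09}, and as moments of orthogonal polynomials \cite{CZ}.

\subsection{Dirichlet characters and Chapoton's observation}
Let $\chi$ be a primitive Dirichlet character of conductor $N$, with $N=1$ allowed. For $n\geqslant 2$, Chapoton \cite[Sect. 3]{Ch10} studied the rational functions given for $|q|<1$ by
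\begin{equation}\label{def}
\beta_{\chi,n}(q)=\sum_{m=1}^\infty \chi(m)\Big(\frac{1-q^m}{1-q}\Big)^{n-1}\big(q^m-(n+1)q^{2m}\big).
\end{equation}
When $N=1$ this is $\beta_n(q)$, by \cite[Sect. 2]{Ch10}.

His paper closes with a numerical observation. The numerator of $\beta_n$ has a few positive real zeros, many zeros on the unit circle and a few pairs of complex zeros, and the same seemed to be true for Dirichlet characters. For instance, the quartic in $\beta_4$ has two positive zeros and two on the circle. The zeros are symmetric under $q\mapsto 1/q$, but this symmetry does not explain why many should lie on the circle. We know of no earlier proof of any part of the observation.

\subsection{Main results}
Zeros are counted with multiplicity. Let $R_\chi(n)$, $U_\chi(n)$ and $C_\chi(n)$ be the numbers of zeros of $\beta_{\chi,n}$ that are, respectively, positive, on the unit circle, and neither real nor on the unit circle. We drop the subscript when $N=1$. In that case the real zeros can be counted exactly.

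\begin{theorem}\label{t1}
For every $n\geqslant 2$ we have $R(n)=n-2$. These positive zeros are all simple, and the only other real zero of $\beta_n$ is a simple one at $q=0$.
\end{theorem}

\begin{theorem}\label{t2}
As $n\to\infty$,
\[
U(n)=\frac{3n^2}{\pi^2}+O(n^{3/2}\log^4 n),\qquad n^{3/2}\ll C(n)\ll n^{3/2}\log^4 n .
\]
\end{theorem}

So almost all zeros lie exactly on the unit circle. The remaining complex zeros eventually far outnumber the real ones. Their exponent of growth is $3/2$, though we have not removed the factor $\log^4n$ between the two bounds. For the general result put
\[
A_N:=\frac{3N}{\pi^2}\prod_{p\mid N}\Big(1+\frac1p\Big)^{-1}.
\]

\begin{theorem}\label{t3}
Fix a primitive character $\chi$ of conductor $N$ and let $n\to\infty$. Then $\beta_{\chi,n}$ has $A_Nn^2+O(n\log n)$ zeros, and all but $O(n^{3/2}\log^4n)$ of them are within $n^{-10}$ of the unit circle.
\begin{enumerate}
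\item If $\chi$ is real then
\[
R_\chi(n)\sim n,\qquad U_\chi(n)=A_Nn^2+O(n^{3/2}\log^4n),\qquad n^{3/2}\ll C_\chi(n)\ll n^{3/2}\log^4n.
\]
\item If $\chi$ is not real then $U_\chi(n)=O(n^{3/2}\log^4 n)$.
\end{enumerate}
The implied constants depend only on $N$.
\end{theorem}

Theorem \ref{t2} is the case $N=1$. Part (ii) shows that the observation fails for non-real characters: almost all zeros are then extremely close to the circle without being on it.

Our last result locates the zeros in the open unit disk $\D$. Define
\begin{equation}\label{V}
V(q):=\sup_{m\geqslant 1,\ (m,N)=1}\log|1-q^m|\qquad(q\in\D).
\end{equation}
Since $q^m\to0$ locally uniformly, $V$ is nonnegative, continuous and subharmonic. Let $\Sigma\subset\D$ be the set where $V=0$ or where the supremum is attained more than once. For $N=1$ it consists of $[0,1)$ and pieces of the curves $|1-q^m|=|1-q^{m'}|$.

\begin{theorem}\label{t4}
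Give each zero of $\beta_{\chi,n}$ in $\D$ the mass $1/n$. As $n\to\infty$ these measures converge, against continuous functions of compact support, to $\mu:=\Delta V/(2\pi)$. The support of $\mu$ is $\Sigma$, and each compact subset of $\D\setminus\Sigma$ is free of zeros for large $n$.
\end{theorem}

\subsection{Methods of proof}
We work with
\begin{equation}\label{F}
F_n(q):=(1-q)^{n-1}\beta_{\chi,n}(q)=\sum_{m=1}^\infty\chi(m)\phi(q^m),\qquad
\phi(x):=x(1-x)^{n-1}\big(1-(n+1)x\big).
\end{equation}
On the positive axis and for $N=1$, $F_n$ is essentially the derivative of a convolution of exponential densities on a circle. Such a convolution has only two critical points. This is an instance of the cyclic variation diminishing property studied by Mairhuber, Schoenberg and Williamson \cite{MSW}. We show that both points move monotonically with $q$, and count their revolutions.

On the unit circle $F_n$ has about $A_Nn^2$ poles, most with relatively tiny residues. Such a pole has a zero right beside it unless the rest of the function is very small there. We show that this is rare by working on Farey arcs of order $\sqrt n$. The lower bound for $C_\chi(n)$ comes from rescaling $F_n$ near roots of unity whose order is even and of size $\sqrt n$, where two terms of \eqref{F} compete. Theorem \ref{t4} uses the familiar principle that zeros collect where the dominant term changes, as in the work of Sokal \cite{So} and, for partition polynomials, Boyer and Goh \cite{BG}.

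Small values will be controlled by a standard interpolation estimate.

\begin{prop}\label{interp}
Let $Q$ be holomorphic with $|Q|\leqslant B$ for $|z|\leqslant5$. Suppose $|Q|\leqslant\delta$ at $M$ points of the disk $|z|\leqslant 1$, any two being at least $\sigma$ apart. Then
\[
|Q(z)|\leqslant M\delta(2/\sigma)^{M-1}+\tfrac54B\,2^{-M}\qquad(|z|\leqslant1).
\]
\end{prop}
\begin{proof}
The first term bounds the Lagrange polynomial interpolating $Q$ at these points $z_1,\dots,z_M$. By Hermite's formula the remainder is
\[
\frac1{2\pi i}\int_{|w|=5}\frac{Q(w)}{w-z}\prod_{r=1}^M\frac{z-z_r}{w-z_r}\,dw,
\]
and each factor of the product has modulus at most $1/2$.
\end{proof}

\section{Two formulas for $F_n(q)$}
Write $e(x):=e^{2\pi ix}$. Since $\chi$ is primitive, its Gauss sum $\tau(\chi)$ is nonzero and
\begin{equation}\label{gauss}
\sum_{b\bmod N}\chi(b)e(bk/N)=\tau(\chi)\overline\chi(k)\qquad(k\in\Z).
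\end{equation}

\subsection{The poles}
Put $c:=n/2+1$ and $w_j:=2^{-n}\binom n{j-1}$ for $1\leqslant j\leqslant n+1$. Then $\sum_j w_j=1$ and
\begin{equation}\label{phi}
\phi(x)=x\frac d{dx}\big(x(1-x)^n\big)=2^n\sum_{j=1}^{n+1}(-1)^{j-1}jw_jx^j .
\end{equation}
The weight $w_j$ depends only on $|j-c|$. Increasing this distance from $u$ to $u+1$ multiplies the weight by $(n/2-u)/(n/2+u+1)\leqslant e^{-(2u+1)/n}$. Hence
\begin{equation}\label{ratio}
w_{j'}\leqslant w_j\exp\big(-|j'-j|\,|j'+j-2c|/n\big)\qquad\text{if}\quad |j'-c|\geqslant|j-c|,
\end{equation}
and in particular
\begin{equation}\label{tail}
w_j\leqslant2\exp\big(-(j-c)^2/n\big).
\end{equation}
For a function $\lambda$ on $\Z/N\Z$ define
\begin{equation}\label{G}
G^\lambda(\alpha):=\sum_{j=1}^{n+1}(-1)^{j-1}w_j\sum_{b\bmod N}\lambda(b)\frac{\pi j}N\cot\frac{\pi(j\alpha-b)}N ,
\end{equation}
and let $G:=G^{\overline\chi}$. The $j$th term of \eqref{G} has at most simple poles, at the points $a/j$ with $a\in\Z$, and its residues there are $(-1)^{j-1}w_j\lambda(a)$. So the residue of $G$ at a reduced fraction $a/d$ is $\overline\chi(a)r_d$, where
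\begin{equation}\label{rd}
r_d:=\sum_{1\leqslant l\leqslant (n+1)/d}\overline\chi(l)(-1)^{dl-1}w_{dl}.
\end{equation}

\begin{prop}\label{poles}
The function $F_n(e(\alpha/N))$ is a nonzero constant multiple of $G(\alpha)$, and
\begin{equation}\label{sym}
F_n(1/q)=-\chi(-1)F_n(q).
\end{equation}
The rational function $F_n$ has simple zeros at $0$ and $\infty$. Its poles are simple and lie on the unit circle, and their number is $D=A_Nn^2+O(n\log n)$.
\end{prop}
\begin{proof}
By \eqref{gauss} for $\overline\chi$, the series $\sum_m\chi(m)x^m$ is a nonzero constant multiple of
\[
\sum_{b\bmod N}\overline\chi(b)\frac{xe(-b/N)}{1-xe(-b/N)}.
\]
Insert \eqref{phi} into \eqref{F} and use $e(v)/(1-e(v))=-\frac12+\frac i2\cot\pi v$. The constants $-\frac12$ cancel because $\phi(1)=0$, giving the first claim. Then \eqref{sym} follows from $G(-\alpha)=-\chi(-1)G(\alpha)$, and the zeros at $0$ and $\infty$ from $F_n(q)=q+O(q^2)$.

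The number $D$ is the sum of $\varphi(Nd)$ over those $d\leqslant n+1$ with $r_d\neq0$, where $\varphi$ is Euler's function. Suppose $2\sqrt{n\log n}\leqslant d\leqslant n+1$ and $d\nmid n+2$. Among the indices $j=dl$ in \eqref{rd} with $(l,N)=1$, there is then a unique one, $j_1$, closest to $c$. By \eqref{ratio}, the closest index on the other side of $c$, if there is one, has weight at most $e^{-1/n}w_{j_1}$. Every other index has weight at most $e^{-d^2/n}w_{j_1}\leqslant n^{-4}w_{j_1}$. So $r_d\neq0$ when $n$ is large. The excluded $d$ contribute $O(n\log n)$. Finally, the identity
\[
\varphi(Nd)=\varphi(N)\,d\prod_{p\mid d,\ p\nmid N}(1-1/p)
\]
gives $\sum_{d\leqslant n+1}\varphi(Nd)=A_Nn^2+O(n\log n)$ on expanding the product.
\end{proof}

\subsection{The positive axis}
Let $\psi(x):=(n+1)e^{-x}(1-e^{-x})^n$ for $x\geqslant 0$ and $\psi(x):=0$ for $x<0$. This function is continuously differentiable, with $\psi'(x)=-(n+1)\phi(e^{-x})$ for $x\geqslant0$. By the beta integral its Laplace transform is $\prod_{j=1}^{n+1}j/(j+s)$. For $t>0$ we therefore have the Fourier expansion
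\begin{equation}\label{Psi}
\Psi(u,t):=t\sum_{m\in\Z}\psi\big((m+u)t\big)=\sum_{k\in\Z}e(ku)\prod_{j=1}^{n+1}\frac{jt}{jt+2\pi ik}.
\end{equation}
As $n\geqslant2$, this may be differentiated termwise once in $u$, and then in $t$. Sorting \eqref{F} into residue classes gives
\begin{equation}\label{FPsi}
F_n(e^{-t})=-\frac1{(n+1)(Nt)^2}\sum_{b\bmod N}\chi(b)\Psi_u(b/N,Nt).
\end{equation}
With \eqref{gauss} and $y:=2\pi/(Nt)$ this becomes
\begin{equation}\label{poisson}
F_n(e^{-t})=-\frac{\tau(\chi)\,n!}{Nt}\sum_{k\neq0}\overline\chi(k)H(ky),\qquad
H(y):=\frac{iy}{\prod_{j=1}^{n+1}(j+iy)}.
\end{equation}

\begin{prop}\label{one}
At $q=1$ the function $\beta_{\chi,n}$ is finite and nonzero if $\chi(-1)=(-1)^n$, and has a simple zero otherwise. It has exactly $D-n$ zeros in $\C$.
\end{prop}
\begin{proof}
For fixed $n$ and $|y|\to\infty$ we have $H(y)=(iy)^{-n}-\binom{n+2}2(iy)^{-n-1}+O(|y|^{-n-2})$. For an integer $s\geqslant2$, the sum $\sum_{k\neq0}\overline\chi(k)k^{-s}$ equals $2L(s,\overline\chi)\neq0$ if $\chi(-1)=(-1)^s$, and vanishes otherwise. So by \eqref{poisson}, $F_n$ vanishes at $q=1$ to order $n-1$ in the first case and $n$ in the second. Of its $D$ zeros on the Riemann sphere, one is at $\infty$ and $n-1$ are removed on passing to $\beta_{\chi,n}$.
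\end{proof}

\section{The real zeros of $\beta_n(q)$}
In this section $N=1$ and $n\geqslant2$ is fixed. By \eqref{FPsi}, the zeros of $\beta_n$ in $(0,1)$ correspond, with multiplicity, to the zeros of $t\mapsto\Psi_u(0,t)$.

\subsection{The critical points of $\Psi$}
Let $E_j$ be the probability density on $\R/\Z$ equal to $jte^{-jtu}/(1-e^{-jt})$ for $0<u<1$. Comparing Fourier coefficients shows that $\Psi=E_1*\cdots*E_{n+1}$. If $f$ is periodic and piecewise continuous, then $E_j*f$ is continuous and, away from the jumps of $f$,
\begin{equation}\label{ode}
(E_j*f)'=jt\,(f-E_j*f).
\end{equation}

\begin{lemma}\label{two}
For each $t>0$, the function $\Psi_u(\cdot,t)$ vanishes at exactly two points of $\R/\Z$.
\end{lemma}
\begin{proof}
Put $f_r:=(E_1*\cdots*E_r)'$. Since $E_1*E_2=2E_1-E_2$, the function $f_2$ is continuous on $(0,1)$ and has at most one zero there. For $r\geqslant3$, $f_r=E_r*f_{r-1}$ is continuous, and $(e^{rtu}f_r)'=rte^{rtu}f_{r-1}$ by \eqref{ode}. Thus an open arc between two zeros of $f_r$ contains a zero or a jump of $f_{r-1}$. By induction $f_r$ has at most two zeros. As $\Psi$ is not constant, its minimum and maximum give two zeros of $f_{n+1}$.
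\end{proof}

The minimum point and the maximum point of $\Psi(\cdot,t)$ are therefore unique, and so depend continuously on $t$. Lift them to continuous real functions $u_-(t)$ and $u_+(t)$ with $u_-<u_+<u_-+1$. Then $\Psi_u>0$ on $(u_-,u_+)$ and $\Psi_u<0$ on $(u_+,u_-+1)$.

\begin{lemma}\label{mono}
We have $\partial_t\Psi_u<0$ at $(u_+(t),t)$ and $\partial_t\Psi_u>0$ at $(u_-(t),t)$. Both $u_+$ and $u_-$ are strictly decreasing.
\end{lemma}
\begin{proof}
Differentiating \eqref{Psi} gives $t\,\partial_t\Psi=\sum_j(\Psi-E_j*\Psi)$. Differentiate in $u$ and use \eqref{ode}. At a point where $\Psi_u=0$ we find
\[
\partial_t\Psi_u=-\sum_{j=1}^{n+1}j\,(\Psi-E_j*\Psi).
\]
Each $E_j*\Psi$ is an average of $\Psi$ with positive weight, and so lies strictly between its minimum and maximum. This gives the signs.

For $t$ slightly larger than $t_0$ it follows that $\Psi_u(u_+(t_0),t)<0$ and $\Psi_u(u_-(t_0),t)>0$. By continuity this means $u_\pm(t)<u_\pm(t_0)$. The inequalities are reversed for $t$ slightly smaller than $t_0$, and the lemma follows.
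\end{proof}

We may still add a common integer to both lifts. To fix it, put $\bar u:=(u_-+u_+)/2$ and write the coefficient of $e(u)$ in \eqref{Psi} as $\rho\, e(-\theta)$, with $\rho>0$ and
\[
\theta=\theta(t):=\frac1{2\pi}\sum_{j=1}^{n+1}\arctan\frac{2\pi}{jt}.
\]
The function $\cos2\pi(u-\bar u)-\cos\pi(u_+-u_-)$ has the same sign as $\Psi_u$. The integral of their product over a period is $2\pi\rho\sin2\pi(\theta-\bar u)$, which must then be positive. By continuity the integer can be chosen so that
\begin{equation}\label{norm}
0<\theta(t)-\bar u(t)<1/2\qquad\text{for all }t>0.
\end{equation}

\subsection{Proof of Theorem \ref{t1}}
We find the limits of $u_\pm$ at both ends. Since $\psi'(x)\leqslant0$ unless $0<x<\log(n+1)$, we have $\Psi_u\leqslant0$ for $\log(n+1)/t\leqslant u\leqslant1$. So for large $t$, the interval $(u_-,u_+)$ lies in an integer translate of $(0,\log(n+1)/t)$. As $\theta\to0$, \eqref{norm} forces this integer to be $0$. Hence $u_\pm(t)\to0$ as $t\to\infty$.

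As $t\to0$ we have $\theta\to(n+1)/4$. Also, by \eqref{Psi}, a positive multiple of $\Psi_u$ converges uniformly to
\[
g(u):=\sum_{k=1}^\infty k^{-n}\cos(2\pi ku-\pi n/2).
\]
Since $\zeta(n)<2$, we have $g(n/4)>0$ and $g(n/4\pm1/2)<0$. For small $t$ there is thus an integer $l$ with
\[
n/4-1/2<u_--l<n/4<u_+-l<n/4+1/2.
\]
Then $|\bar u-l-n/4|<1/4$, and \eqref{norm} gives $l=0$. The limits $v_\pm:=u_\pm(0^+)$ are zeros of $g$, so
\[
n/4-1/2<v_-<n/4<v_+<n/4+1/2.
\]
For odd $n$ we have $g(u)=\pm\sum_k k^{-n}\sin2\pi ku$. This vanishes only on $\frac12\Z$, because $|\sin kx|\leqslant k|\sin x|$ and $\zeta(n-1)<2$. In that case $v_\pm=(n\pm1)/4$.

Now $\Psi_u(0,t)=0$ exactly when $u_+(t)$ or $u_-(t)$ is an integer. By Lemma \ref{mono} these zeros are simple, and there is one for each integer in $(0,v_+)$ and one for each integer in $(0,v_-)$. Checking each class of $n$ modulo $4$, the total is $(n-2)/2$ for even $n$ and $(n-3)/2$ for odd $n$. By \eqref{sym} there are equally many zeros in $(1,\infty)$. Proposition \ref{one} adds a simple zero at $q=1$ exactly when $n$ is odd. Thus $R(n)=n-2$.

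For $0<x<1$ we have $\phi(-x)<-x$ and $\phi(x)<x$. Hence $F_n(q)<q/(1-q)<0$ on $(-1,0)$, and by \eqref{sym} there are no zeros in $(-\infty,-1)$ either. The point $q=-1$ is a pole since $r_2=-1/2$, and $q=0$ is a simple zero by Proposition \ref{poles}. \qed

\section{The zeros near the unit circle}
From now on $n$ is large. Let $\F$ be the set of all fractions $a/j$ with $1\leqslant j\leqslant n+1$. Its points are at least $(n+1)^{-2}$ apart. Let $\F_X$ be the subset that can be written in this way with $|j-c|\leqslant X$, not necessarily in lowest terms. Let $G_X^\lambda$ be the part of \eqref{G} with $|j-c|\leqslant X$.

Throughout this section $\lambda$ is fixed, is supported on the units modulo $N$, and is not identically zero. Implied constants may depend on $N$ and $\lambda$. The bound $\cot\pi v\ll1+1/\dist(v,\Z)$ and \eqref{tail} give, for complex $\alpha$,
\begin{equation}\label{bounds}
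G_X^\lambda(\alpha)\ll n+\frac1{\dist(\alpha,\F_X)},\qquad
G^\lambda(\alpha)-G_X^\lambda(\alpha)\ll ne^{-X^2/n}\Big(n+\frac1{\dist(\alpha,\F)}\Big).
\end{equation}

\subsection{Fractions in short intervals}
Suppose $\alpha_0\in\R$ and the integers $h,k$ satisfy
\begin{equation}\label{arc}
(h,k)=1,\qquad1\leqslant k\leqslant\sqrt n,\qquad|k\alpha_0-h|\leqslant1/\sqrt n.
\end{equation}
Put $\ell:=6N/(kn)$ and call $I:=[\alpha_0-\ell,\alpha_0+\ell]$ an interval of \emph{type} $k$. By Dirichlet's approximation theorem every real $\alpha_0$ satisfies \eqref{arc} for some $h,k$. For each $k$ there are $O(k)$ arcs \eqref{arc} meeting $[0,N]$, each of length $2/(k\sqrt n)$. So $[0,N]$ has a cover using $O(k\sqrt n)$ intervals of each type $k\leqslant \sqrt n$.

For integers $a,j$ we will use the identity
\begin{equation}\label{det}
k(j\alpha_0-a)=j(k\alpha_0-h)-t,\qquad t:=ak-jh.
\end{equation}

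\begin{lemma}\label{count}
Let $X\geqslant k$ and $j_0\in\R$. There are $O(X/k)$ pairs $(a,j)$ with $1\leqslant j\leqslant2n+2$, $|j-j_0|\leqslant X$ and $|a/j-\alpha_0|\leqslant6\ell$.
\end{lemma}
\begin{proof}
For these pairs $k(j\alpha_0-a)=O(1)$. On a block of $k$ consecutive values of $j$, the number $j(k\alpha_0-h)$ varies by at most $1$. So by \eqref{det} there are $O(1)$ possible values of $t$ for the block. Each determines $j$ modulo $k$, and hence both $j$ and $a$.
\end{proof}

\begin{lemma}\label{big}
If $X\geqslant2N\sqrt n$, then $G_X^\lambda$ has a pole in $I$ whose residue has modulus at least $1/n$.
\end{lemma}
\begin{proof}
Fix $b$ with $\lambda(b)\neq0$, and integers $h',k'$ with $h'k-hk'=1$. Write $(a,j)=s(h,k)+t(h',k')$, which agrees with \eqref{det}. Restrict $s$ and $t$ to the classes modulo $N$ for which $(a,j)\equiv(b,0)$.

Choose $t\neq0$ in its class with $|t-c(k\alpha_0-h)|\leqslant N$, so that $t\ll\sqrt n$. Two consecutive values $s$, $s+N$ in the other class give $c\leqslant j<c+2Nk$. For both, \eqref{det} shows $|k(j\alpha_0-a)|\leqslant3N$, and so $a/j\in I$.

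The two values of $\gcd(a,j)$ are $\gcd(s,t)$ and $\gcd(s+N,t)$. They are prime to $N$, since $b$ is, and hence prime to each other. Both divide $t$, so one of them is $O(n^{1/4})$. For this choice the reduced denominator of $a/j$ is $d\gg n^{3/4}$.

The $j$th term contributes $\pm\lambda(b)w_j$ to the residue at $a/j$, and $w_j\gg n^{-1/2}$ by Stirling's formula. Any other contribution comes from another multiple of $d$, at distance $\gg n^{3/4}$ from $c$. By \eqref{tail} these contributions total $o(1/n)$.
\end{proof}

\subsection{Estimating $G^\lambda_X$ from below}
For an interval $I$ of type $k$ and a constant $K\geqslant1$, set
\begin{equation}\label{X}
X:=\frac{Kn\log^2n}k,\qquad\varepsilon:=\exp\Big(-\frac{X^2}{4n}\Big)\leqslant\exp\Big(-\frac{\log^4n}4\Big).
\end{equation}

\begin{prop}\label{small}
Fix any sufficiently large $K$. Then all but $O(k^{-2}n\log^3n)$ of the points $p\in\F\cap I$ satisfy
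\begin{equation}\label{good}
p\notin\F_X\qquad\text{and}\qquad|G_X^\lambda(p)|\geqslant\varepsilon.
\end{equation}
\end{prop}
\begin{proof}
Let $S$ be the set of points of $\F_X$ within $6\ell$ of $\alpha_0$, and let $Z:=|S|$. Lemmas \ref{count} and \ref{big} give $1\leqslant Z\ll X/k$, with a constant independent of $K$. For $p\in\F$ put $z_p:=(p-\alpha_0)/\ell$. These numbers are at least $n^{-2}$ apart. The function
\[
Q(z):=G_X^\lambda(\alpha_0+\ell z)\prod_{p\in S}(z-z_p)
\]
is holomorphic for $|z|\leqslant5$. By \eqref{bounds} it is $O((n+1/\ell)11^Z)$ there, and so is bounded by $n^211^Z$. At the pole $p_0$ given by Lemma \ref{big} we have
\begin{equation}\label{low}
|Q(z_{p_0})|\geqslant(n\ell)^{-1}n^{-2(Z-1)}\geqslant n^{-2Z}.
\end{equation}

Let $M:=\lceil10Z\log n\rceil$. If $|Q(z_p)|\leqslant n^{-4M}$ for $M$ points $p\in\F\cap I$, then Proposition \ref{interp} gives
\[
|Q(z_{p_0})|\leqslant Mn^{-4M}(2n^2)^{M-1}+\tfrac54n^211^Z2^{-M}<n^{-2Z},
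\]
contradicting \eqref{low}. So apart from at most $M+Z\ll k^{-2}n\log^3n$ exceptions, each $p\in\F\cap I$ lies outside $S$ and has
\[
|G_X^\lambda(p)|\geqslant n^{-4M}7^{-Z}\geqslant n^{-5M}.
\]
Finally $5M\log n\ll (X/k)\log^2n=X^2/(Kn)$, again with a constant independent of $K$. Hence $n^{-5M}\geqslant\varepsilon$ when $K$ is large.
\end{proof}

\subsection{Attaching zeros to poles}
\begin{theorem}\label{attach}
All but $O(n^{3/2}\log^4n)$ of the poles $p\in[0,N)$ of $G$ have a zero of $G$ within $n^{-11}$ of them which is real if $\chi$ is real, and non-real if $\chi$ is not.
\end{theorem}
\begin{proof}
It is enough to show that an interval $I$ of type $k$ contains $O(k^{-2}n\log^3n)$ exceptions, since
\[
\sum_{k\leqslant\sqrt n}k\sqrt n\cdot k^{-2}n\log^3n\ll n^{3/2}\log^4n.
\]
Apply Proposition \ref{small} to $\lambda=\overline\chi$. If $\chi$ is not real, apply it also to $\lambda=\Im(\overline\omega\,\overline\chi)$ for each nonzero value $\omega$ of $\overline\chi$. None of these functions vanishes identically, and we use the same $K$ for all of them. Let $p\in I$ be a pole of $G$ satisfying \eqref{good} for each of these $\lambda$.

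The residue $\rho\neq0$ of $G$ at $p$ is $O(n\varepsilon^4)$, by \eqref{tail}. Write $G_X:=G_X^{\overline\chi}$. On the disk $|\alpha-p|\leqslant\frac12(n+1)^{-2}$, both $G_X$ and $G-G_X-\rho/(\alpha-p)$ are holomorphic. By \eqref{bounds} and the maximum principle they are $O(n^2)$ and $O(n^3\varepsilon^4)$ respectively. Cauchy's estimate for $G_X'$ then gives
\begin{equation}\label{local}
G(\alpha)=\frac\rho{\alpha-p}+G_X(p)+O(n^4\varepsilon^2)\qquad(0<|\alpha-p|\leqslant\varepsilon^2).
\end{equation}
On the circle $|\alpha-p|=\varepsilon^2$, the function $(\alpha-p)G(\alpha)$ differs by $O(n^4\varepsilon^4)$ from $(\alpha-p)G_X(p)$, which has modulus at least $\varepsilon^3$. By Rouch\'e's theorem it has exactly one zero $\alpha_p$ inside. Since $\rho\neq0$, this is a zero of $G$. If $\chi$ is real then $G(\overline\alpha)=\overline{G(\alpha)}$, and uniqueness makes $\alpha_p$ real.

Suppose $\chi$ is not real. By Lemma \ref{count} we may discard those $p$ of the form $a/j$ with $1\leqslant j\leqslant2n+2$ and $|j-2c|\leqslant X$. Let $d$ be the reduced denominator of $p$. As $p\notin\F_X$, we have $X<n/2$ and no multiple of $d$ lies in $[c-X,c+X]$. Thus $d>X$. Any two distinct multiples $j,j'\leqslant n+1$ of $d$ now satisfy $|j-j'|>X$ and $|j+j'-2c|>X$. By \eqref{ratio} a single term dominates \eqref{rd}, and
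\[
\rho=\pm\omega\,w_j\big(1+O(n\varepsilon^4)\big)
\]
for some $j$ and some nonzero value $\omega$ of $\overline\chi$. Also $\rho/(\alpha_p-p)=O(n^2)$ by \eqref{local}. If $\alpha_p$ were real, then multiplying \eqref{local} by $\overline\omega$ and taking imaginary parts would give $\Im(\overline\omega\,G_X(p))=O(n^4\varepsilon^2)$. This contradicts \eqref{good} for $\lambda=\Im(\overline\omega\,\overline\chi)$.
\end{proof}

\section{The zeros inside the unit disk}

\subsection{Estimating $F_n(q)$ near roots of unity of even order}
Put $\phi^*(x):=-\phi(x)/((n+1)2^{n-1})$, so that
\[
\phi^*(-e^{-w})=e^{-w}\Big(e^{-w}+\frac1{n+1}\Big)\Big(\frac{1+e^{-w}}2\Big)^{n-1}.
\]
Near $w=0$ we have $\log\big((1+e^{-w})/2\big)=-w/2+w^2/8+O(|w|^4)$. Therefore
\begin{equation}\label{near}
\phi^*(-e^{-w})=\exp\big(-nw/2+nw^2/8+o(1)\big)\qquad\text{when }w=O(n^{-1/2}).
\end{equation}
Let $w=\sigma+i\vartheta$ with $\sigma\geqslant0$ and $|\vartheta|\leqslant\pi$. For small $|w|$ the real part of this logarithm is at most $-0.9(\sigma/2+\vartheta^2/8)$. For the other $w$ we have $|1+e^{-w}|\leqslant2\eta$ with an absolute constant $\eta<1$. So in all cases
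\begin{equation}\label{far}
|\phi^*(-e^{-w})|\leqslant2\exp\big(-0.8\,n(\sigma/2+\vartheta^2/8)\big)+2e^{-\sigma}\eta^{n-1}.
\end{equation}

\begin{prop}\label{lower}
The function $F_n$ has $\gg n^{3/2}$ non-real zeros in $\D$.
\end{prop}
\begin{proof}
Let $\delta>0$ be a small constant and put $\nu:=\gcd(2,N)$. Consider the coprime pairs $m,m'$ with
\[
m\equiv1,\quad m'\equiv N+1\pmod{2N},\qquad\tfrac12\delta\sqrt n\leqslant m\leqslant\delta\sqrt n,\qquad\tfrac13m\leqslant m'\leqslant\tfrac12m.
\]
By M\"obius inversion there are $\gg_{\delta,N}n$ of them. Fix one. As $m$ is odd and $m'-m\equiv\nu\pmod 2$, there is an integer $a$ prime to $2m$ with $(m'-m)a\equiv\nu\pmod{2m}$. Set $\xi:=e^{\pi ia/m}$. Then
\[
\xi^l=-e^{\pi ih_l/m},\qquad\text{where}\quad h_l\equiv(l-m)a\pmod{2m},\quad-m<h_l\leqslant m.
\]
The map $l\mapsto h_l$ is a bijection modulo $2m$, taking $m$, $m'$, $2m-m'$ to $0$, $\nu$, $-\nu$. If $\chi(l)\neq0$ then $\nu\mid h_l$.

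Put
\[
\gamma:=1-\frac{m'}m\in\Big[\frac12,\frac23\Big],\qquad\kappa:=\frac{\pi^2\nu^2n}{8m^2}\in\big[\delta^{-2},20\delta^{-2}\big],
\]
and let
\begin{equation}\label{region}
q=\xi\exp\Big(-\frac{2z}{nm}\Big),\qquad|\Re z-\kappa/\gamma|\leqslant1,\qquad|\Im z|\leqslant\delta^2\sqrt n.
\end{equation}
Then $q^l=-e^{-w}$ with $w=2lz/(nm)-\pi ih_l/m$. Let $\vartheta_l$ be the imaginary part of this $w$, reduced to $[-\pi,\pi]$. In the following estimates the implied constants are absolute, and $o(1)$ refers to $n\to\infty$ with $\delta$ fixed. From \eqref{near},
\begin{align*}
\phi^*(q^m)&=\exp\big(-z+O(\delta)+o(1)\big),\\
\phi^*(q^{m'})&=e^{\pi i\nu n/(2m)}\exp\big(-(1-\gamma)z-\kappa+O(\delta)+o(1)\big).
\end{align*}

We bound the other terms of \eqref{F} with \eqref{far}. The second term there has sum $O(n^{3/2}\eta^n)=o(1)$ over all $l$, so only the first needs attention.

If $l<3m/2$, $l\neq m,m'$ and $\chi(l)\neq0$, then $|h_l|\geqslant2\nu$. Also $|2l\Im z/(nm)|\leqslant3\delta^3/m$, so $|\vartheta_l|\geqslant0.95\pi|h_l|/m$. These $l$ contribute
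\[
\ll\sum_{r\geqslant2}e^{-0.7\kappa r^2}\ll e^{-2.8\kappa}.
\]

Split the $l\geqslant3m/2$ into blocks of length $2m$. On each block $2l\Im z/(nm)$ varies by at most $4\delta^3/m$. So the $\vartheta_l$ are at least $\pi/(2m)\geqslant n^{-1/2}$ apart, and the sum of $\exp(-0.1n\vartheta_l^2)$ over the block is $O(1)$. These $l$ contribute
\[
\ll\sum_{r\geqslant0}e^{-0.8(3/2+2r)\Re z}\ll e^{-1.2\Re z}.
\]

Since $3\kappa/2-1\leqslant\Re z\leqslant2\kappa+1$, both contributions are $O(\delta|e^{-z}|)$. Altogether, for some $\omega$ of modulus $1$ that is independent of $z$,
\[
\frac{-e^zF_n(q)}{\chi(m)(n+1)2^{n-1}}=1-\omega e^{\gamma z-\kappa}+O(\delta)+o(1).
\]
The zeros of $1-\omega e^{\gamma z-\kappa}$ lie on the line $\Re z=\kappa/\gamma$, with spacing $2\pi/\gamma$. On the unit circle about each of them, this function has modulus at least $1+2\gamma-e^\gamma>1/3$. Fix $\delta$ small enough. Rouch\'e's theorem then gives $\gg_\delta\sqrt n$ zeros of $F_n$ in the region \eqref{region}.

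These zeros have $|q|<1$ and $|\arg(q/\xi)|\leqslant4\delta/n$. The root $\xi$ determines $m$ and $m'$. The arguments of the different $\xi$ are at least $\pi/(\delta^2n)$ from each other and from $\pi\Z$. So the zeros obtained from all the pairs are distinct and non-real.
\end{proof}

\subsection{Proof of Theorem \ref{t4}}
If $q\neq0$ and $\arg(q)/\pi$ is irrational, then $\Re(q^m)<0$ for some $m\equiv1\pmod N$, and so $V(q)>0$. Hence $\Sigma$ lies in a countable union of rays and algebraic curves, and has area zero.

Each point of $\D\setminus\Sigma$ has a neighborhood on which one term of \eqref{V}, with index $m$ say, exceeds all the others by a fixed positive amount. On it $F_n(q)=\chi(m)\phi(q^m)(1+o(1))$ uniformly. This gives the last assertion of the theorem. It also shows that the subharmonic functions $V_n:=n^{-1}\log|F_n|$ tend to $V$ almost everywhere.

The $V_n$ are locally uniformly bounded above, since $|F_n(q)|\leqslant(n+2)2^{n-1}/(1-|q|)$. Any such sequence of subharmonic functions on a domain either tends to $-\infty$ locally uniformly or has a subsequence converging in $L^1_{\rm loc}$; see \cite[Thm. 4.1.9]{Ho}. Applying this to every subsequence shows that $V_n\to V$ in $L^1_{\rm loc}(\D)$. Taking Laplacians gives the convergence of the measures.

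Clearly $V$ is harmonic off $\Sigma$. Suppose it were harmonic near some $q_0\in\Sigma$. If $V(q_0)=0$, the minimum principle makes $V$ vanish on an open set, which is impossible. Otherwise two indices $m\neq m'$ attain the supremum at $q_0$. The minimum principle then gives $\log|1-q^m|=V(q)=\log|1-q^{m'}|$ near $q_0$. This makes $(1-q^m)/(1-q^{m'})$ constant, which is also impossible. So the support of $\mu$ is $\Sigma$. \qed

\subsection{Proof of Theorem \ref{t3}}
The total number of zeros is $D-n=A_Nn^2+O(n\log n)$, by Propositions \ref{poles} and \ref{one}. The zeros attached to different poles in Theorem \ref{attach} are distinct modulo $N$. Under $q=e(\alpha/N)$ they therefore account for all but $O(n^{3/2}\log^4n)$ zeros of $\beta_{\chi,n}$. They are within $n^{-10}$ of the unit circle, lying on it if $\chi$ is real and off it otherwise. With Proposition \ref{lower}, this proves everything except $R_\chi(n)\sim n$.

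Let $\chi$ be real and put $T(y):=\sum_{k\geqslant1}\chi(k)H(ky)$. The sum in \eqref{poisson} is $T+\chi(-1)\overline T$. So where $T\neq0$, it vanishes exactly when $\arg T$ lies in a certain class modulo $\pi$. The derivative of $\arg H(y)$ is $-W(y)$, where $W(y):=\sum_{j=1}^{n+1}j/(j^2+y^2)$. For $k\geqslant 2$ set
\[
\rho_k(y):=\frac{H(ky)}{H(y)}=k\prod_{j=1}^{n+1}\frac{j+iy}{j+iky}.
\]
Logarithmic differentiation shows $|\rho_k'|\leqslant(k-1)W|\rho_k|$. For $y\geqslant6$, the factors with $j\leqslant6$ give $|\rho_k|\leqslant k\big(2/(1+k^2)\big)^3$, so that $\sum_{k\geqslant2}k|\rho_k|\leqslant8(\zeta(4)-1)<1$. Hence $\Re(T/H)>0$ and
\[
\Big|\frac d{dy}\arg\frac TH\Big|\leqslant W\,\frac{\sum_{k\geqslant2}(k-1)|\rho_k|}{1-\sum_{k\geqslant2}|\rho_k|}<W.
\]
It follows that $\arg T$ has negative derivative on $[6,\infty)$. Its total decrease there is
\[
\sum_{j=1}^{n+1}\arctan(j/6)+O(1)=\pi n/2+O(\log n).
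\]
So $F_n$ has $n/2+O(\log n)$ zeros in $[q_1,1)$, where $q_1:=e^{-\pi/(3N)}$.

It remains to consider $[0,q_1]$. The inequality $|1-q^m|>1$ requires $m|\arg q|>\pi/3$, and so $0\leqslant V(q)\leqslant|q|^{1/|\arg q|}$. Thus $V=O(r^2)$ on the disk of radius $2r$ about $x\in(0,1)$ as $r\to0$, locally uniformly in $x$. By Jensen's formula the concentric disk of radius $r$ has $\mu$-measure $O(r^2)$. Covering by $O(1/r)$ such disks shows that compact subintervals of $(0,1)$ have measure zero. Also $\mu(\{0\})=0$, since $V(0)$ is finite. By Theorem \ref{t4} there are $o(n)$ zeros in $[0,q_1]$.

We have found $n/2+o(n)$ zeros in $(0,1)$. By \eqref{sym} and Proposition \ref{one}, $R_\chi(n)\sim n$. \qed

{\small
\begin{thebibliography}{MSW59}

\bibitem[BG08]{BG}
R.~P. Boyer and W.~M.~Y. Goh.
\newblock Partition polynomials: asymptotics and zeros.
\newblock In {\em Tapas in experimental mathematics}, Contemp. Math. 457. Amer. Math. Soc., 2008.

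\bibitem[Car48]{Ca}
L.~Carlitz.
\newblock $q$-Bernoulli numbers and polynomials.
\newblock {\em Duke Math. J.}, 15:987--1000, 1948.

\bibitem[Cha09]{Ch09}
F.~Chapoton.
\newblock A rooted-trees $q$-series lifting a one-parameter family of Lie idempotents.
\newblock {\em Algebra Number Theory}, 3(6):611--636, 2009.

\bibitem[Cha10]{Ch10}
F.~Chapoton.
\newblock Fractions de Bernoulli-Carlitz et op\'erateurs $q$-Zeta.
\newblock {\em J. Th\'eor. Nombres Bordeaux}, 22(3):575--581, 2010. Cited from arXiv:0909.1694.

\bibitem[CZ17]{CZ}
F.~Chapoton and J.~Zeng.
\newblock Nombres de $q$-Bernoulli--Carlitz et fractions continues.
\newblock {\em J. Th\'eor. Nombres Bordeaux}, 29(2):347--368, 2017.

\bibitem[H\"or90]{Ho}
L.~H\"ormander.
\newblock {\em The analysis of linear partial differential operators I}.
\newblock Springer, second edition, 1990.

\bibitem[Kob82]{Ko}
N.~Koblitz.
\newblock On Carlitz's $q$-Bernoulli numbers.
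\newblock {\em J. Number Theory}, 14:332--339, 1982.

\bibitem[MSW59]{MSW}
J.~C. Mairhuber, I.~J. Schoenberg, and R.~E. Williamson.
\newblock On variation diminishing transformations on the circle.
\newblock {\em Rend. Circ. Mat. Palermo (2)}, 8:241--270, 1959.

\bibitem[Sok04]{So}
A.~D. Sokal.
\newblock Chromatic roots are dense in the whole complex plane.
\newblock {\em Combin. Probab. Comput.}, 13:221--261, 2004.

\end{thebibliography}
}

\end{document}
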